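\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\F}{\mathrm F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Apl}{A_{\mathrm{PL}}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cat}{cat}

\begin{document}

\title{\bf The descent lemma for the master equation and the epimorphisms
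of rational homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\HH$ be the homotopy category of simply connected rational spaces of
finite type. A {\em transfer\/} for a map $f\colon X\to Y$ is a left inverse
of $f^*\colon\Apl(Y)\to\Apl(X)$ in the derived category of
$\Apl(Y)$-modules. We prove the following.

\smallskip\noindent
{\bf Theorem.} {\sl A map $f\colon X\to Y$ is an epimorphism in $\HH$ if and
only if it has a transfer. In that case a map $X\to W$ in $\HH$ factors
through $Y$ as soon as its two pull-backs to the homotopy fibre product
$X\times_YX$ are homotopic.}

\smallskip\noindent
No coherence condition is imposed on the homotopy. The proof rests on a
descent lemma for solutions of the master equation. We also characterize the
monomorphisms of $\HH$, and we apply the lemma to fibrations, to maps of
non-zero degree between arbitrary closed oriented manifolds, and to amenable
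coverings.
\end{abstract}

\noindent Mathematics Subject Classification: 55P62, 17B55, 55P30, 55R12.

\section{Introduction}

Descent is a standard source of {\em higher homotopies\/}. Suppose we wish to
factor a map $g\colon X\to W$ through a given map $f\colon X\to Y$. The two
pull-backs of $g$ to the homotopy fibre product $X\times_YX$ must be
homotopic. In general the homotopy must moreover satisfy a cocycle condition
on $X\times_YX\times_YX$, up to a further homotopy, and so on. Different
choices of these data may give different factorizations. We show that in
rational homotopy theory one linear condition on $f$ removes both
difficulties. The same condition is necessary already for the uniqueness of
factorizations.

Uniqueness means that $f$ is an {\em epimorphism\/} in the homotopy category.
Such epimorphisms, and the dual monomorphisms, have been studied since the
work of Hilton and Ganea \cite{hilton,ganea,hilroi}; for the rational case see
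\cite{ghorbal,fellup}. A map with a section is an epimorphism, and an
epimorphism is surjective on rational homology. Neither implication can be
reversed, and we know of no earlier characterization of the rational
epimorphisms.

Algebraically, a map is a Lie algebra twisting cochain, that is, a solution
of the {\em master equation\/}, and homotopy is a non-linear relation between
two solutions. In his work on the sh-Lie algebra perturbation lemma,
Huebschmann \cite{hueb} singles out this relation as the delicate point and
works instead with a linear equation in the enveloping algebra. Campos,
Petersen, Robert-Nicoud and Wierstra \cite{cprw} later proved a general
principle which shows that, in the complete setting, nothing is lost thereby:
gauge equivalence is reflected by an inclusion of complete Lie algebras that
splits as a morphism of modules. In another direction, Milivojevi\'c, Stelzig
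and Zoller \cite{msz} used module retractions of cochain algebras to show that
formality descends along maps of non-zero degree. Such retractions also define
the module sectional category \cite{fgkv}. These are the closest predecessors
of the present paper.

Let $\HH$ be the homotopy category of simply connected rational spaces of
finite type, and let $\Apl$ denote polynomial differential forms. A
{\em transfer\/} for $f\colon X\to Y$ is a left inverse of
$\Apl(Y)\to\Apl(X)$ in the derived category of differential graded
$\Apl(Y)$-modules. It need not be multiplicative. Fibre products of spaces
are always homotopy fibre products.

\medskip\noindent
{\bf Theorem.} {\sl For a map $f\colon X\to Y$ in $\HH$, the following are
equivalent.
\begin{enumerate}
\item[\rm(i)] $f$ is an epimorphism in $\HH$.
\item[\rm(ii)] $f$ has a transfer.
\item[\rm(iii)] For every $W$ in $\HH$, the diagram of sets
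\begin{equation}
[Y,W]\longrightarrow[X,W]\rightrightarrows[X\times_YX,W] \label{equalizer}
\end{equation}
is an equalizer.
\item[\rm(iv)] For every $Y'\to Y$ in $\HH$, the projection
$X\times_YY'\to Y'$ is an epimorphism in $\HH$.
\end{enumerate}}

Thus every epimorphism in $\HH$ is universal and effective. The statement
resembles the characterization of the effective descent morphisms of
commutative rings as the pure ones, cf.\ \cite{mesa}, except that here even
the cocycle condition disappears. For instance, if $f$ is an epimorphism, a
rational fibration over $X$ with simply connected finite fibre comes from $Y$
as soon as its two pull-backs to $X\times_YX$ are equivalent.

The algebraic core is the descent lemma, Theorem \ref{descent}. Its uniqueness
assertion is the principle of \cite{cprw} just mentioned. What is new is its
existence assertion, together with the converse (i)$\Rightarrow$(ii). A
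variant of the argument determines the monomorphisms of $\HH$
(Theorem \ref{mono}).

The descent lemma involves no connectivity hypothesis. Accordingly,
\eqref{equalizer} is an equalizer for every map of non-zero degree between
closed oriented manifolds, whatever their fundamental groups
(Section \ref{final}). Likewise, two maps into a simply connected finite
complex which become Lipschitz homotopic on an amenable covering are
rationally homotopic (Section \ref{amen}). All of this is confined to
characteristic zero; the integral analogue is false (Remark \ref{sharp}).

\section{The descent lemma}

We use upper degrees, with $V^{j}=V_{-j}$, so that differentials have degree
$+1$. We abbreviate ``differential graded'' to ``dg''. The ground ring may at
first be any commutative ring containing $\Q$.

A {\em complete dg Lie algebra\/} is a dg Lie algebra $\fg$ with a filtration
$\fg=\F^1\supseteq\F^2\supseteq\cdots$ by subcomplexes such that
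$[\F^i,\F^j]\subseteq\F^{i+j}$ and $\fg=\varprojlim\fg/\F^j$. Morphisms
preserve the filtrations. The {\em master equation\/} for $\tau\in\fg^1$ is
\[
d\tau+\tfrac12[\tau,\tau]=0 .
\]
The convention of \cite{hueb} results on replacing $\tau$ by $-\tau$. A
solution $\tau$ determines a twisted differential $d_\tau=d+\tau\cdot$ on
every dg $\fg$-module; on $\fg$ itself, $d_\tau=d+[\tau,\,\cdot\,]$. The group
$\exp(\fg^0)$, with the Baker--Campbell--Hausdorff product, acts on the
solutions by
\begin{equation}
e^x\cdot\tau=\tau-\frac{e^{\ad x}-1}{\ad x}\,(d_\tau x). \label{gauge}
\end{equation}
We write $\MM(\fg)$ for the set of orbits.

The following lemma is proved in \cite{cprw} for $\fe=\fa$ and
$r\alpha=\Id$. We need the version up to homotopy in Section \ref{monos}.

\begin{Lemma}\label{unique}
Let $\alpha\colon\fa\to\fb$ be a morphism of complete dg Lie algebras. Let
$\fe=\F^1\fe\supseteq\F^2\fe\supseteq\cdots$ be a dg $\fa$-module, filtered by
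subcomplexes so that $\F^i\fa\cdot\F^j\fe\subseteq\F^{i+j}\fe$. Suppose there
is a filtered morphism $r\colon\fb\to\fe$ of dg $\fa$-modules such that
$r\alpha$ is a quasi-isomorphism on every quotient $\F^j/\F^{j+1}$. Then
$\MM(\fa)\to\MM(\fb)$ is injective.
\end{Lemma}

A {\em fork\/} of complete dg Lie algebras consists of morphisms
\[
i\colon\fa\to\fb,\qquad \partial_1,\partial_2\colon\fb\to\fc,
\qquad \partial_1i=\partial_2i .
\]
We call it {\em linearly split\/} if there are filtered chain maps
$r\colon\fb\to\fa$ and $s\colon\fc\to\fb$ such that
\begin{gather}
ri=\Id,\qquad s\partial_1=\Id,\qquad s\partial_2=ir, \label{split1}\\
r[ia,b]=[a,rb],\qquad s[\partial_1b,c]=[b,sc]. \label{split2}
\end{gather}
The identities \eqref{split1} are those of a split equalizer in the sense of
Beck, and split equalizers are preserved by every functor. Here, however, $r$
and $s$ are not morphisms of Lie algebras, and they need not carry solutions
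of the master equation to solutions.

\begin{Theorem}[Descent lemma]\label{descent}
For a linearly split fork of complete dg Lie algebras, the diagram
\[
\MM(\fa)\longrightarrow\MM(\fb)\rightrightarrows\MM(\fc)
\]
is an equalizer.
\end{Theorem}

From now on the ground ring is $\Q$. Let $M$ be a dg Lie algebra of finite
type concentrated in lower degrees $\geq1$. For a commutative dg algebra $A$,
put
\[
(A\hot M)^n=\prod_pA^{n+p}\otimes M_p .
\]
The lower central series of $M$ makes $A\hot M$ a complete dg Lie algebra.
Coefficients in a positively graded sh-Lie algebra of finite type reduce to
this case by passage to the loop Lie algebra \cite{hueb}. We shall use two
standard facts; see \cite{golmil,dolrog,berg}.
\begin{enumerate}
\item[(A)] A quasi-isomorphism $A\to A'$ induces a bijection
$\MM(A\hot M)\to\MM(A'\hot M)$.
\item[(B)] If $M$ is a Quillen model of $W\in\HH$, there is a bijection
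$[Z,W]\cong\MM(\Apl(Z)\hot M)$, natural in the CW complex $Z$ and in $M$.
\end{enumerate}

A fork $A\to B\rightrightarrows C$ of commutative dg algebras is
{\em linearly split\/} if \eqref{split1} holds for an $A$-linear chain map $r$
and a chain map $s$ which is $B$-linear via $\partial_1$. Applying
$-\hot M$ then gives a linearly split fork of complete dg Lie algebras.

Call $A\to B$ a {\em free extension\/} if $B=A\otimes\Lambda T$, where $T$ has
a well-ordered basis and the differential of each basis element involves only
$A$ and earlier basis elements. Then $B$ and $B/A$ are semifree $A$-modules.

\begin{Corollary}\label{cdga}
Let $A\to B$ and $B\otimes_AB\to C$ be free extensions, and let
$\partial_1,\partial_2\colon B\to C$ be given by the two factors. Suppose that
$A\to B$ has a left inverse $r$ in the derived category of $A$-modules, and
that $\Id\otimes r\colon B\otimes_AB\to B$ extends to $C$ in the derived
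category of $B$-modules. Then
\[
\MM(A\hot M)\longrightarrow\MM(B\hot M)\rightrightarrows\MM(C\hot M)
\]
is an equalizer. For $C=B\otimes_AB$ the second hypothesis is automatic.
\end{Corollary}

\begin{proof}
Let $P\subseteq P'$ be semifree modules with semifree quotient. A morphism
$u\colon P\to E$ which extends to $P'$ in the derived category extends
strictly. Indeed, there is a morphism $u'\colon P'\to E$ with
$u'|_P-u=dh+hd$. Extend $h$ to a map $h'$ of graded modules on $P'$, and take
$u'-dh'-h'd$.

Apply this first to $A\subseteq B$, to obtain a strict left inverse $r$ in the
given class. Then apply it to $B\otimes_AB\subseteq C$, to obtain a strict
extension $s$ of $\Id\otimes r$. These maps split the fork linearly, and
Theorem \ref{descent} applies.
\end{proof}

\section{Proof of the descent lemma}

Suppose that $\tau'=e^x\cdot\tau$. Inverting the power series in
\eqref{gauge} gives
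\[
d_\tau x+\frac{\ad x}{e^{\ad x}-1}\,(\tau'-\tau)=0 .
\]
Consequently
\begin{equation}
\tau'-\tau\in\F^j\quad\Longrightarrow\quad
d_\tau x+(\tau'-\tau)\in\F^{j+1}. \label{key}
\end{equation}
Here $x$ itself need not lie in $\F^j$. Nevertheless it enters the conclusion
only linearly, so that morphisms of modules may be applied.

\begin{proof}[Proof of Lemma \ref{unique}]
Let $\tau,\tau'$ be solutions in $\fa$ with $\alpha\tau'=e^x\cdot\alpha\tau$.
We keep $\tau$ fixed and modify $\tau'$ and $x$. Suppose that
\begin{equation}
\delta=\tau'-\tau\in\F^j\fa,\qquad u=r(x)-d_\tau v\in\F^j\fe
\quad\text{for some }v\in\fe^{-1}. \label{ind}
\end{equation}
This holds for $j=1$. Congruences below are modulo $\F^{j+1}$.

The master equation gives $d\delta\equiv0$, and applying $r$ to \eqref{key}
gives $du+r\alpha\delta\equiv0$. Since the mapping cone of $r\alpha$ on
$\F^j/\F^{j+1}$ is acyclic, there are $k_j\in\F^j\fa^0$ and
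$v'\in\F^j\fe^{-1}$ with
\[
\delta\equiv-dk_j,\qquad u\equiv r\alpha k_j+dv' .
\]
Replace $\tau'$ by $e^{-k_j}\cdot\tau'\equiv\tau'+dk_j$, replace $x$ by
$\log(e^{-\alpha k_j}e^x)\equiv x-\alpha k_j$, and replace $v$ by $v+v'$. The
relation $\alpha\tau'=e^x\cdot\alpha\tau$ persists, and \eqref{ind} now holds
with $j+1$ in place of $j$. The product $\cdots e^{-k_2}e^{-k_1}$ converges in
$\exp(\fa^0)$ and carries the original $\tau'$ to $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
Injectivity follows from Lemma \ref{unique}. Let $\tau$ be a solution in $\fb$
such that
\begin{equation}
\partial_2\tau=e^x\cdot\partial_1\tau\quad\text{for some }x\in\fc^0 .
\label{datum}
\end{equation}
Put $q=\Id-ir$. This is an idempotent filtered chain map of $\fb$ with kernel
$i(\fa)$. We must find a solution in the orbit of $\tau$ which is annihilated
by $q$. We first normalize $x$, and then show that the normalization forces
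$q\tau=0$.

\smallskip\noindent{\em Step 1. We may assume that $qs(x)=0$.}
For $k\in\fb^0$, the relation \eqref{datum} is preserved by the substitution
\[
\tau\longmapsto e^k\cdot\tau,\qquad
x\longmapsto x'=\log\bigl(e^{\partial_2k}e^xe^{-\partial_1k}\bigr).
\]
If $k\in\F^j$, then $x'\equiv x+\partial_2k-\partial_1k$ modulo $\F^{j+1}$. By
\eqref{split1},
\[
qs(x')\equiv qs(x)+q(irk-k)=qs(x)-qk .
\]
Hence, if $qs(x)\in\F^j$, the choice $k=qs(x)$ gives $qs(x')\in\F^{j+1}$.
Carry this out for $j=1,2,\ldots$\,. The product of the gauge transformations
converges, and the substitution defined by its limit achieves $qs(x)=0$.

\smallskip\noindent{\em Step 2. If $qs(x)=0$, then $q\tau=0$.}
Write $s(x)=iy$ with $y\in\fa^0$, and put $\delta=q\tau$, so that
$\tau=ir\tau+\delta$ and $r\delta=0$. Suppose that $\delta\in\F^j$. Then
\[
\partial_2\tau-\partial_1\tau=\partial_2\delta-\partial_1\delta\in\F^j ,
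\]
and \eqref{key} yields
\[
dx+[\partial_1\tau,x]+\partial_2\delta-\partial_1\delta\in\F^{j+1}.
\]
Apply $s$. By \eqref{split1} and \eqref{split2},
\[
i\bigl(dy+[r\tau,y]\bigr)+[\delta,iy]-\delta\in\F^{j+1}.
\]
Now apply $q$. The first term is annihilated, the second lies in $\F^{j+1}$,
and $q\delta=\delta$. Thus $\delta\in\F^{j+1}$. By induction, $\delta=0$.

\smallskip
We conclude that $\tau=i(r\tau)$. Since $i$ is an injective morphism of dg Lie
algebras, $r\tau$ solves the master equation in $\fa$.
\end{proof}

\section{Constructing the transfer of an epimorphism}

We use Sullivan models and their homotopies as in \cite{fht}. The algebra of
polynomial forms on the interval is written $\Lambda(t,dt)$.

\begin{Lemma}\label{converse}
Every epimorphism $f\colon X\to Y$ in $\HH$ has a transfer.
\end{Lemma}

\begin{proof}
Let $A=\Lambda V$ be the minimal model of $Y$, and let
$i\colon A\to B=A\otimes\Lambda T$ be the minimal relative model of $f$. Here
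$V=V^{\geq2}$ and $T=T^{\geq1}$ are of finite type. Let $P$ be the module
$B/A$ with degrees raised by one. It is semifree over $A$ on a graded space of
finite type in degrees $\geq2$. As an $A$-module, $B$ is the mapping cone of a
morphism
\[
c\colon P\longrightarrow A .
\]
Hence $ic=dh+hd$ for an $A$-linear map $h\colon P\to B$. It suffices to prove
that $c$ is null-homotopic, since $i$ then has a left inverse.

Let $D$ be the graded symmetric algebra of $P$ over $A$. It is a Sullivan
algebra of finite type generated in degrees $\geq2$, and so is a model of a
space $W$ in $\HH$. Morphisms of commutative dg $A$-algebras out of $D$
correspond to morphisms of dg $A$-modules out of $P$. Let
$\sigma_0,\sigma_c\colon D\to A$ correspond to $0$ and $c$. The morphism
\[
d(th)+(th)d\colon P\longrightarrow B\otimes\Lambda(t,dt)
\]
defines a homotopy from $i\sigma_0$ to $i\sigma_c$. Since $f$ is an
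epimorphism, there is a homotopy of algebra morphisms
\[
H\colon D\longrightarrow A\otimes\Lambda(t,dt)
\]
from $\sigma_0$ to $\sigma_c$. It need not be $A$-linear, and we now correct
this.

Let $G$ be the $\Lambda(t,dt)$-linear endomorphism of
$A\otimes\Lambda(t,dt)$ extending $H|_A$. It specializes to the identity at
$t=0$ and at $t=1$. For $v\in V$, the element $G(v)$ has no component in
$\Lambda(t,dt)$, since $v$ has degree at least two. Modulo words of length at
least two in $V$, write
\[
G(v)=g(t)v+dt\;g_1(t)v .
\]
As $A$ is minimal and $G$ commutes with $d$, the operator $g(t)$ is constant,
hence equal to the identity. Thus $G-\Id$ raises the sum of the word length in
$V$ and the number of factors $dt$. This sum is bounded in each degree, so $G$
is an automorphism.

Now $G^{-1}H$ is an $A$-linear homotopy from $\sigma_0$ to $\sigma_c$.
Restricting it to $P$ and integrating over the interval gives an $A$-linear
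null-homotopy of $c$.
\end{proof}

\section{Monomorphisms}\label{monos}

Let $f\colon X\to Y$ be a map in $\HH$, and let $Y'$ be the homotopy fibre of
$Y\to K(\pi_2Y/f_*\pi_2X,2)$. The projection $Y'\to Y$ is a monomorphism in
$\HH$, because $H^1$ vanishes on simply connected spaces. Hence $f$ is a
monomorphism if and only if its lift $X\to Y'$ is one. It therefore suffices
to treat maps which are surjective on $\pi_2$.

\begin{Theorem}\label{mono}
Let $f\colon X\to Y$ be a map in $\HH$ which is surjective on $\pi_2$, and let
$\alpha\colon K\to L$ be a Quillen model of $f$. Then $f$ is a monomorphism in
$\HH$ if and only if $\alpha$ has a left inverse in the derived category of dg
$K$-modules, the actions being the adjoint ones.
\end{Theorem}

\begin{proof}
The condition does not depend on the model. We may take $K$ and $L$ of finite
type in lower degrees $\geq1$ and, by the hypothesis on $\pi_2$, we may take
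$\alpha$ surjective.

Let $J$ be such a model of $Z\in\HH$. Write $\CC[J]$ for its
Cartan--Chevalley--Eilenberg coalgebra and $\overline{\CC}[J]$ for the part of
positive degree. The dual of $\CC[J]$ is a Sullivan model of $Z$, so (A) and
(B) give
\[
[Z,X]=\MM\bigl(\Hom(\overline{\CC}[J],K)\bigr),
\]
and likewise for $Y$. For any complex $E$, let $\F^j\Hom(\overline{\CC}[J],E)$
consist of the maps vanishing in lower degrees $\leq j$. For $E=K$ and $E=L$
this is again a complete filtration, and it defines the same gauge action.
The functor $E\mapsto\F^j/\F^{j+1}$ preserves quasi-isomorphisms.

If $\alpha$ has a left inverse, there is a morphism $r\colon L\to E$ of dg
$K$-modules such that $r\alpha$ is a quasi-isomorphism. Apply
$\Hom(\overline{\CC}[J],-)$. By Lemma \ref{unique}, $[Z,X]\to[Z,Y]$ is
injective.

Conversely, let $f$ be a monomorphism. Put $N=\ker\alpha$ and
$J=K\times_LK=K\ltimes N$. The projections $(k,n)\mapsto k$ and
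$(k,n)\mapsto k+n$ agree after composition with $\alpha$. Hence the two
corresponding solutions in $\Hom(\overline{\CC}[J],K)$ are gauge equivalent.
Restrict them to the dg subcoalgebra
\[
\CC[K]\oplus(\CC[K]\otimes\Sigma N)\subseteq\CC[J]
\]
of words with at most one letter from the suspension $\Sigma N$. The
convolution Lie algebra becomes $\fa\ltimes\fn$, where
$\fa=\Hom(\overline{\CC}[K],K)$ and $\fn=\Hom(\CC[K]\otimes\Sigma N,K)$ is an
abelian ideal. The two solutions become $\tau$ and $\tau+\nu$, where $\tau$ is
the universal twisting cochain of $K$ and $\nu$ is given by the inclusion
$N\to K$.

Write the gauge transformation as $e^ne^a$ with $n\in\fn^0$ and $a\in\fa^0$.
Projection to $\fa$ shows that $e^a\cdot\tau=\tau$, whence $\nu=-d_\tau n$. Up
to a shift, $(\fn,d_\tau)$ is the cochain complex of $K$ with coefficients in
$\Hom(N,K)$, which computes the morphisms from $N$ to $K$ in the derived
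category. Thus the first arrow of the exact triangle $N\to K\to L$ vanishes,
and $\alpha$ has a left inverse.
\end{proof}

\section{Amenable coverings}\label{amen}

Let $X$ be a finite connected simplicial complex and $\widehat X\to X$ a
regular covering with amenable group $\Gamma$. Call a real polynomial form on
$\widehat X$ {\em bounded\/} if its restrictions to the simplices have
uniformly bounded polynomial degrees and coefficients. The bounded forms
constitute a commutative dg algebra $B(X)$. It is the algebra of polynomial
forms on $X$ with local coefficients $\ell^\infty(\Gamma)$, and it computes
the cohomology of $X$ with these coefficients.

Averaging over $\Gamma$ is well known to give information on cohomology,
cf.\ \cite{blowei,antyou}, but it need not respect secondary operations
\cite{secondary}. The descent lemma gives the following non-linear statements.

\begin{Theorem}\label{amenable}
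{\rm(a)} A solution $\tau$ of the master equation in $B(X)\hot M$ is gauge
equivalent to a $\Gamma$-invariant solution if and only if
$\gamma^*\tau=e^{x_\gamma}\cdot\tau$ for a uniformly bounded family
$(x_\gamma)_{\gamma\in\Gamma}$. The invariant solution is unique up to
invariant gauge transformations.

{\rm(b)} Let $W$ be a simply connected finite simplicial complex. If the
composites of $g_0,g_1\colon X\to W$ with the covering map are joined by a
Lipschitz homotopy $\widehat X\times[0,1]\to W$, then $g_0$ and $g_1$ are
homotopic as maps to the rationalization $W_\Q$.
\end{Theorem}

\begin{proof}
(a) Let $A=\Apl(X)\otimes\R$ be the algebra of invariant forms, and let $C$ be
the algebra of uniformly bounded families $(b_\gamma)_{\gamma\in\Gamma}$ in
$B(X)$. Put $\partial_1b=(b)_\gamma$ and $\partial_2b=(\gamma^*b)_\gamma$.
Define $s\colon C\to B(X)$ by applying a two-sided invariant mean on $\Gamma$
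to each coefficient. Then $r=s\partial_2$ takes values in $A$, and $r$ and $s$
split the fork $A\to B(X)\rightrightarrows C$ linearly. Theorem \ref{descent}
is now the assertion.

(b) Let $H$ be the homotopy. Give $X\times[0,1]$ a product triangulation, let
$T$ be an iterated barycentric subdivision of it, and let $X'$ be the
corresponding subdivision of $X$. Send each vertex $v$ of the covering
$\widehat T$ to the vertex of $W$ at which $H(v)$ has its largest barycentric
coordinate, breaking ties by a fixed order. Since $H$ is Lipschitz, this
defines a simplicial approximation $H'$ of $H$ when $T$ is fine enough. On the
two ends, $H'$ is the lift of simplicial approximations $g_0',g_1'$ of
$g_0,g_1$.

Let $M$ be a Quillen model of $W_\Q$, and let $\upsilon\in\Apl(W)\hot M$
represent $W\to W_\Q$. As $W$ is finite, $(H')^*\upsilon$ is a solution in
$B(T)\hot M$. The subdivided projection $T\to X'$ induces a quasi-isomorphism
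$B(X')\to B(T)$, and restriction to either end is a left inverse of it. By
(A), the two restrictions induce the same map on $\MM$. Hence
$(g_0')^*\upsilon$ and $(g_1')^*\upsilon$ are gauge equivalent in
$B(X')\hot M$.

The mean $r$, followed by a $\Q$-linear retraction $\R\to\Q$, is an
$\Apl(X')$-linear retraction $B(X')\to\Apl(X')$. Lemma \ref{unique} and (B)
complete the proof.
\end{proof}

\section{The proof of the theorem in the introduction}\label{final}

The implications (iii)$\Rightarrow$(i) and (iv)$\Rightarrow$(i) are immediate,
and (i)$\Rightarrow$(ii) is Lemma \ref{converse}.

Suppose that (ii) holds. Then $H^2(f)$ is injective, so $\pi_2(f)$ is
surjective and the homotopy fibre of $f$ is simply connected. Hence
$X\times_YY'$ lies in $\HH$ for every $Y'\to Y$ in $\HH$. Let $A\to B$ be a
relative Sullivan model of $f$, and let $A\to A'$ be a model of $Y'\to Y$.
Then $A'\otimes_AB$ is a model of $X\times_YY'$, compatibly with the
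projections \cite[\S15]{fht}. Taking $A'=B$, we obtain (iii) from Corollary
\ref{cdga} together with (A) and (B). In particular (ii) implies (i). Finally,
a transfer $r$ for $f$ gives the transfer $\Id\otimes r$ for
$X\times_YY'\to Y'$, and (iv) follows. \qed

\medskip\noindent
{\bf Complement I.} {\sl Let $f\colon X\to Y$ be an epimorphism in $\HH$, and
let $F$ be a simply connected finite complex. A fibration over $X$ with fibre
$F_\Q$ is induced from $Y$ if and only if its two pull-backs to $X\times_YX$
are fibre homotopy equivalent. The fibration over $Y$ is then unique up to
fibre homotopy equivalence.}

\begin{proof}
The universal covering $W$ of $B\mathrm{aut}(F_\Q)$ lies in $\HH$. Over a
simply connected space $Z$, the fibrations in question are classified by the
orbits of $\pi_0\mathrm{aut}(F_\Q)$ on $[Z,W]$. Since $[Y,W]\to[X,W]$ is
injective and equivariant, it is injective on orbits.

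Let $g\in[X,W]$, and suppose that $gp_1=a\cdot gp_2$ for some
$a\in\pi_0\mathrm{aut}(F_\Q)$, where $p_1,p_2$ are the projections.
Restriction to the diagonal gives $g=a\cdot g$. Hence $gp_1=gp_2$, and (iii)
applies. The converse is clear.
\end{proof}

For example, a map in $\HH$ has a transfer if its fibre has finite-dimensional
cohomology and non-zero Euler characteristic $\chi$. Indeed, $B$ is then
homotopy equivalent to a semifree $A$-module of finite rank, and the
supertrace of multiplication is an $A$-linear chain map $B\to A$ sending $1$
to $\chi$. Thus the theorem and Complement I apply to the rationalization of
$BT\to BG$, for a compact connected Lie group $G$ with maximal torus $T$.

\medskip\noindent
{\bf Complement II.} {\sl Let $Y$ be a closed connected oriented $n$-manifold,
$X$ a connected CW complex, and $f\colon X\to Y$ a map which is non-zero on
$H_n(-;\Q)$. Then \eqref{equalizer} is an equalizer for every $W$ in $\HH$.
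Moreover, $[Y,W']\to[X,W']$ is finite-to-one for every simply connected CW
complex $W'$ of finite type.}

\begin{proof}
We work in the derived category of local systems of rational chain complexes
on $Y$. Let $f_!\Q$ be the system of chains on the homotopy fibres of $f$, and
let $f_*\Q$ be its dual. Poincar\'e duality gives $H^0(Y;E)\cong H_n(Y;E)$,
naturally in the system $E$, and $H_n(Y;f_!\Q)=H_n(X;\Q)$. By hypothesis the
augmentation $f_!\Q\to\Q$ therefore has a section. Dually, the unit
$\Q\to f_*\Q$ has a left inverse $\rho$.

Choose models $A$, $B$, $C$ for $Y$, $X$, $X\times_YX$, compatible with the
maps, such that $A\to B$ and $B\otimes_AB\to C$ are free extensions. We allow
generators of any degree. Pull-back and cup product give a morphism
\[
B\otimes_A^{\mathrm L}C^*(Y;E)\longrightarrow C^*(X;f^*E)
\]
in the derived category of $B$-modules, natural in $E$. For $E=\Q$ it is the
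identity of $B$, and for $E=f_*\Q$ it is $B\otimes_AB\to C$. Hence $\rho$
induces a left inverse $r\colon B\to A$, and $f^*\rho$ induces an extension of
$\Id\otimes r$ to $C$. Corollary \ref{cdga} gives the first assertion. The
second follows because $[Y,W']\to[Y,W'_\Q]$ is finite-to-one \cite{hmr}.
\end{proof}

\medskip\noindent
{\bf Complement III.} {\sl If $f\colon X\to Y$ is an epimorphism in $\HH$,
then $\cat Y\leq\cat X$.}

\begin{proof}
By Hess's theorem \cite{hess}, a space in $\HH$ with minimal model $\Lambda V$
has Lusternik--Schnirelmann category at most $m$ if and only if
$\Lambda V\to\Lambda V/\Lambda^{>m}V$ has a left inverse in the derived
category of $\Lambda V$-modules. Let $\Lambda V\to\Lambda U$ be a morphism of
minimal models representing $f$, and suppose that $\cat X\leq m$. By (ii), the
composite $\Lambda V\to\Lambda U/\Lambda^{>m}U$ has a left inverse over
$\Lambda V$. This composite factors through $\Lambda V/\Lambda^{>m}V$.
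\end{proof}

\begin{Remark}\label{sharp}
Condition (ii) cannot be replaced by the existence of a section. For $n\geq2$,
the collapse $S^n\times S^n\to S^{2n}$ is a rational epimorphism by
Complement II, and it has no rational section.

Nor can (ii) be replaced by surjectivity on homology. Lemaire and Sigrist
\cite{lemsig} constructed a rational space $Y$ of category $3$ and Toomer
invariant $2$. Its second Ganea fibration is surjective on homology, but by
Complement III it is not an epimorphism.

Finally, rationalization is essential. The map $\mathbb{CP}^2\to S^4$ of
degree one annihilates the generator of $\pi_4(S^3)$, as the Puppe sequence of
the Hopf map shows. Hence ``finite-to-one'' in Complement II cannot be improved
to ``injective''.
\end{Remark}

\end{document}
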